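\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\bM{\mathbf{M}}\def\bF{\mathbf{F}}\def\bJ{\mathbf{J}}\def\bG{\mathbf{G}}
\def\bT{\mathbf{T}}\def\bS{\mathbf{S}}\def\br{\mathbf{r}}\def\bA{\mathbf{A}}
\def\HH{\mathbb{H}}\def\cC{\mathcal{C}}\def\cZ{\mathcal{Z}}
\def\ii{\mathrm{i}}\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}

\title{Hyperbolicity of Kershaw Closures of Arbitrary Order\\ for Radiative Transfer in Slab Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An open problem on moment models for radiative transfer in slab geometry is settled: the Kershaw closure of every order $N$ is strictly hyperbolic in the whole interior of moment space, and all of its characteristic speeds are smaller than the speed of light. Previously, this was known only at the lowest orders. Following the idea behind the hyperbolic quadrature method of moments, the characteristic polynomial is factorized in terms of orthogonal polynomials that depend on the moments. The speeds turn out to be the nodes of a positive quadrature, which implies that the system is dissipative under isotropic scattering. A strictly convex entropy exists for every even $N$, and for no odd $N\ge3$. Hyperbolicity and the bound on the speeds are also proved at every order for fermions, whose distribution is bounded by one, and for matrix-valued distributions, which describe polarization and neutrino flavor. In the matrix case, an explicit symmetrizer is constructed.
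\end{abstract}

\section{Introduction}\label{s:intro}

Moment models are among the oldest tools of radiative transfer. In slab geometry, the equation for the angular moment of order $k$ contains the moment of order $k+1$, so a model that retains the moments up to order $N$ must supply the next one. The spherical-harmonics closure does so linearly, but can produce negative energy densities. Entropy-based closures \cite{levermore,hauck} avoid this defect and are hyperbolic. Their price is an optimization problem at each point in space and time, which becomes ill conditioned near beams.

A useful closure should be explicit and conservative. It should also be realizable, meaning that the retained moments and the predicted one belong to a single admissible distribution. Finally, the closed system should be hyperbolic throughout moment space, and no signal should travel faster than light.

Kershaw \cite{kershaw} proposed a simple way to meet the first three requirements. Given the retained moments, the realizable values of the next moment fill an interval with explicit endpoints. The closure takes a convex combination of these endpoints, with the weight chosen to reproduce the isotropic state. After work by Monreal \cite{monreal}, Schneider formulated these closures at arbitrary order, found their accuracy comparable to that of entropy-based closures, and designed realizability-preserving schemes for them \cite{schneider1,schneider2}. The eigenvalues have been analyzed for $N=1$ and $N=2$. To our knowledge, hyperbolicity and the bound on the speeds have remained open for general $N$.

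The same question arises in two other settings. For fermions, the distribution lies between zero and one. Banach and Larecki \cite{banach} described a Kershaw closure for any number of moments, and proved hyperbolicity and causality for the systems with two and three equations. For polarized light and oscillating neutrinos, the distribution takes values in the Hermitian matrices, and a closure must not depend on the choice of basis \cite{kneller}. We know of no explicit realizable closure of arbitrary order that has been proved hyperbolic in this setting. Other approaches to the scalar problem add non-conservative terms \cite{fan}, accept weak hyperbolicity \cite{pichard}, or build the constraints into a learned closure \cite{huang,kim}.

Our starting point is the hyperbolic quadrature method of moments (HyQMOM) of Fox and Laurent \cite{fox}, for velocities on the real line. Their idea is to dispense with a reconstructed distribution, to write the closure as a condition on the next recurrence coefficient of the orthogonal polynomials defined by the moments, and to factorize the characteristic polynomial in terms of those polynomials. The Christoffel--Darboux formula then locates its roots. They verified the factorization up to moments of order $18$. Proofs at all orders were given by Zhang, Chen, Huang and Yong \cite{zhang} and by Yilmaz, Oblapenko and Torrilhon \cite{yilmaz}. From \cite{zhang} we also borrow two devices: the variation of the polynomials drops out by orthogonality, and dissipativity is approached through a positive quadrature at the characteristic speeds. These closures are not designed for a bounded interval of velocities.

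In the present work, the idea of \cite{fox} is applied to orthogonal polynomials on the unit circle, for which the Kershaw closure fixes the next recurrence coefficient. This proves hyperbolicity and causality for every order, every weight in $(0,1)$, and every matrix size (Theorem~\ref{th:main}). In the scalar case, it also gives dissipativity (Corollary~\ref{co:diss}) and decides whether a convex entropy exists (Theorem~\ref{th:entropy}). For fermions, the weight depends on the state, and interlacing alone is not enough. We prove a quantitative form of it that settles this case as well (Theorem~\ref{th:fermi}).

The tools are classical. They are the bounds on the next moment \cite{krein,dette,dettematrix}, Bernstein--Szeg\H{o} weights \cite{szego,delsarte}, Szeg\H{o} quadrature \cite{jones}, and the exponential transform for Markov's moment problem \cite{krein}. We include short proofs of most of what is needed.

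The paper is organized as follows. Sections~\ref{s:mom} and~\ref{s:sys} introduce the moments and the moment system. Non-negative distributions, scalar or matrix valued, are treated in Section~\ref{s:ker}, and fermions in Section~\ref{s:fermi}. Examples are given in Section~\ref{s:ex}, and Section~\ref{s:con} discusses what remains open.

\section{Angular distribution and its moments}\label{s:mom}

Let $\HH$ be the real vector space of Hermitian $d\times d$ matrices, with scalar product $\tr(AB)$. Inequalities in $\HH$ are understood in the sense of quadratic forms. Consider a distribution $f(t,x,\mu)$, where $\mu\in[-1,1]$ is the direction cosine. In the \emph{non-negative case}, $f$ is a positive semidefinite $\HH$-valued measure in $\mu$, and $d=1$ corresponds to ordinary radiative transfer. In the \emph{fermionic case}, $d=1$ and $0\le f\le1$.

\subsection{Moments}

For a fixed $N\ge1$, set
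\[
M_k:=\int_{-1}^1\mu^kf\dd\mu,\qquad \bM:=(M_0,\dots,M_N).
\]
We also use the Chebyshev moments $c_k:=\int_{-1}^1\cos(k\arccos\mu)f\dd\mu$. They are related to the $M_k$ by an invertible triangular map, and $c_{N+1}-2^NM_{N+1}$ is a linear function of $\bM$.

\subsection{Form associated with a moment vector}

Let $M_0,\dots,M_{N+1}\in\HH$ be arbitrary. For polynomials $A=\sum A_jz^j$ and $B=\sum B_lz^l$ of degree at most $N+1$, with complex $d\times d$ coefficients, define
\[
\langle A,B\rangle:=\sum_{j,l}A_j^*\,c_{|j-l|}\,B_l,\qquad A^\#(z):=z^{N+1}A(1/z).
\]
Then
\begin{equation}\label{eq:sym}
\langle A,B\rangle^*=\langle B,A\rangle,\qquad \langle A^\#,B^\#\rangle=\langle A,B\rangle,
\end{equation}
and $\langle zA,zB\rangle=\langle A,B\rangle$ when the degrees are at most $N$. If $M_k=\int_{-\pi}^{\pi}\cos^k\theta\,\varrho(\theta)\dd\theta$ for an even $\HH$-valued density or measure $\varrho$, then
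\begin{equation}\label{eq:int}
\langle A,B\rangle=\int_{-\pi}^{\pi}A(e^{\ii\theta})^*\varrho(\theta)B(e^{\ii\theta})\dd\theta .
\end{equation}

\subsection{Realizability}

Let $\bT_N:=(c_{|j-l|})_{0\le j,l\le N}$. By the trigonometric moment theorem \cite{bakonyi}, this block Toeplitz matrix is positive semidefinite if and only if $c_0,\dots,c_N$ are the Fourier coefficients of a positive semidefinite matrix measure on the circle. Since the $c_k$ are Hermitian, they are then the cosine coefficients of that measure, which can be pushed forward by $\mu=\cos\theta$. Thus, in the non-negative case, $\bM$ is realizable if and only if $\bT_N\ge0$. The interior of moment space is
\[
\Omega_N:=\{\bM:\bT_N>0\}.
\]
In the fermionic case, the realizable vectors form a compact convex set, whose interior is denoted by $\Omega_N^F$.

\section{Transport equation and its moment system}\label{s:sys}

With the speed of light equal to one and isotropic scattering, the transport equation is
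\begin{equation}\label{eq:rte}
\partial_tf+\mu\,\partial_xf=\sigma\big(\tfrac12M_0-f\big),\qquad\sigma>0 .
\end{equation}
Absorption, emission and flavor mixing add terms without derivatives, and do not affect hyperbolicity.

\subsection{Moment system}

The moments satisfy
\begin{equation}\label{eq:sys}
\partial_t\bM+\partial_x\bF=\bS,\qquad \bF=(M_1,\dots,M_{N+1}),\qquad \bS=\sigma(M_0\mathbf{e}-\bM),
\end{equation}
where $e_k=\frac12\int_{-1}^1\mu^k\dd\mu$. For $\bM$ in the interior of moment space, the realizable values of $M_{N+1}$ form an interval $M^-(\bM)\le M_{N+1}\le M^+(\bM)$. For $d>1$, this is part of Proposition~\ref{pr:bounds}. The Kershaw closure with weight $\alpha\in(0,1)$ is
\begin{equation}\label{eq:closure}
M_{N+1}=\cC(\bM):=(1-\alpha)M^-(\bM)+\alpha M^+(\bM).
\end{equation}
It is realizable by construction. In the non-negative case, it commutes with $f\mapsto SfS^*$ for every invertible matrix $S$, because the bounds do.

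The closure is exact for isotropic distributions when $\alpha=\frac12$ for even $N$ and, for odd $N$, when
\begin{equation}\label{eq:weights}
\alpha=\frac{N+1}{2(N+2)}\quad\text{(non-negative case)},\qquad
\alpha=\frac{N+1+M_0}{2(N+2)}\quad\text{(fermionic case)}.
\end{equation}
We call these the \emph{isotropic weights}. The values in the non-negative case are the canonical moments of the uniform distribution \cite{dette}. The fermionic values are derived in Appendix~\ref{ap:weights}.

\subsection{Characteristic polynomial}

Let $\bJ:=D\bF/D\bM$ be the Jacobian of the closed flux. For $d=1$, it is a companion matrix with characteristic polynomial
\begin{equation}\label{eq:P}
P(X)=X^{N+1}-\sum_{k=0}^N\frac{\partial\cC}{\partial M_k}X^k .
\end{equation}
The eigenspace for a root $\lambda$ is spanned by $\br(\lambda):=(1,\lambda,\dots,\lambda^N)$. Hence, $\bJ$ is diagonalizable only if the roots are simple. The system is \emph{strictly hyperbolic} if the eigenvalues of $\bJ$ are real and simple. It is \emph{symmetrizable} if $\bA_0\bJ$ is symmetric for some smooth, symmetric, positive definite $\bA_0(\bM)$. We call it \emph{causal} if the eigenvalues lie in $(-1,1)$.

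\section{Kershaw closure for non-negative distributions}\label{s:ker}

Throughout this section, $\bM\in\Omega_N$, the weight $\alpha$ is constant, and $\kappa:=2\alpha-1$.

\subsection{Orthogonal polynomials and bounds on $M_{N+1}$}

Let $\Phi$ be the monic matrix polynomial of degree $N$ that is orthogonal to all polynomials of lower degree. It is unique and depends rationally on $\bM$. Define
\[
U:=z\Phi,\qquad V:=U^\#=z^N\Phi(1/z),
\]
and let $\cZ$ be the space of polynomials $\sum_{j=1}^NA_jz^j$. Both $U$ and $V$ are orthogonal to $\cZ$, and both $U-z^{N+1}I$ and $V-I$ belong to $\cZ$. By \eqref{eq:sym}, the matrices
\[
R:=\langle U,U\rangle=\langle V,V\rangle>0,\qquad \Delta:=\langle V,U\rangle=\langle U,V\rangle
\]
are Hermitian. Moreover, $R$ and $\Delta-2^NM_{N+1}$ depend only on $\bM$.

\begin{proposition}\label{pr:bounds}
The vector $(\bM,M_{N+1})$ is realizable if and only if $-R\le\Delta\le R$. Consequently, $M_{N+1}-M^\pm=2^{-N}(\Delta\mp R)$, and
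\begin{equation}\label{eq:delta}
2^N\big(M_{N+1}-\cC(\bM)\big)=\Delta-\kappa R .
\end{equation}
\end{proposition}
\begin{proof}
Every polynomial of degree at most $N+1$ can be written as $VA+UB+Z$, with constant matrices $A,B$ and $Z\in\cZ$. The form is positive on $\cZ$. Therefore, $\bT_{N+1}\ge0$ if and only if $\left(\begin{smallmatrix}R&\Delta\\\Delta&R\end{smallmatrix}\right)\ge0$, that is, $R\pm\Delta\ge0$.
\end{proof}

The next monic orthogonal polynomial is $U-VR^{-1}\Delta$. The closure thus sets the next recurrence coefficient $R^{-1}\Delta$ equal to $\kappa I$.

\subsection{Preliminary results}

Let $K(z,\zeta):=\sum_{j,l=0}^Nz^j(\bT_N^{-1})_{jl}\bar\zeta^l$ be the reproducing kernel of the polynomials of degree at most $N$. Note that $K(z,z)>0$. We first recall the Christoffel--Darboux formula.

\begin{lemma}\label{le:cd}
For all complex $z$ and $\zeta$,
\begin{equation}\label{eq:cd}
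(1-z\bar\zeta)K(z,\zeta)=V(z)R^{-1}V(\zeta)^*-U(z)R^{-1}U(\zeta)^* .
\end{equation}
\end{lemma}
\begin{proof}
Let $K_0$ be the kernel for degree at most $N-1$. The kernel of $\cZ$ is then $z\bar\zeta K_0$. Splitting off either $\Phi$ or $V$ from the polynomials of degree at most $N$ gives
\begin{equation}\label{eq:split}
K=K_0+\Phi(z)R^{-1}\Phi(\zeta)^*=z\bar\zeta K_0+V(z)R^{-1}V(\zeta)^* .
\end{equation}
Eliminating $K_0$ yields \eqref{eq:cd}.
\end{proof}

\begin{lemma}\label{le:H}
Let $-1<s<1$ and $H:=V-sU$. Then $H(z)$ is invertible for $|z|\le1$. On the circle $z=e^{\ii\theta}$,
\begin{equation}\label{eq:rho}
\rho(\theta):=\big(HR^{-1}H^*\big)^{-1}=\big(H^\#R^{-1}H^{\#*}\big)^{-1}
\end{equation}
is positive definite and even in $\theta$.
\end{lemma}
\begin{proof}
Suppose that $\xi^*H(z)=0$ for a vector $\xi\ne0$ and some $|z|\le1$. By \eqref{eq:cd},
\[
(1-|z|^2)\,\xi^*K(z,z)\xi=(s^2-1)\,\xi^*U(z)R^{-1}U(z)^*\xi\le0 .
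\]
Hence, $|z|=1$ and $\xi^*U(z)=\xi^*V(z)=0$. Formula \eqref{eq:cd} then gives $\xi^*K(z,\zeta)=0$ for all $\zeta\ne z$, and by continuity for $\zeta=z$. This contradicts $K(z,z)>0$.

Next, $H^\#=U-sV$, so that
\[
HR^{-1}H^*-H^\#R^{-1}H^{\#*}=(1-s^2)\big(VR^{-1}V^*-UR^{-1}U^*\big).
\]
The right-hand side vanishes on the circle by \eqref{eq:cd}, which proves \eqref{eq:rho}. Since $H^\#(e^{\ii\theta})=e^{\ii(N+1)\theta}H(e^{-\ii\theta})$, this identity says that $\rho$ is even.
\end{proof}

The closure can be differentiated without differentiating the polynomials. For a variation $(\dot\bM,\dot M_{N+1})\in\HH^{N+2}$, let $\langle\cdot,\cdot\rangle_\bullet$ be the form built from $\dot M_0,\dots,\dot M_{N+1}$.

\begin{lemma}\label{le:lin}
For every variation, $\dot R=\langle V,V\rangle_\bullet$ and
\begin{equation}\label{eq:lin}
2^N\big(\dot M_{N+1}-D\cC\,\dot\bM\big)=\langle V,U\rangle_\bullet-\kappa\langle V,V\rangle_\bullet .
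\end{equation}
If $\kappa=2s/(1+s^2)$, the right-hand side equals $\langle H,H^\#\rangle_\bullet/(1+s^2)$.
\end{lemma}
\begin{proof}
The variations $\dot U$ and $\dot V$ lie in $\cZ$, which is orthogonal to $U$ and $V$. Hence, $\dot R=\langle V,V\rangle_\bullet$ and $\dot\Delta=\langle V,U\rangle_\bullet$, and \eqref{eq:lin} follows from \eqref{eq:delta}. Applying \eqref{eq:sym} to the form $\langle\cdot,\cdot\rangle_\bullet$ gives
\[
\langle V-sU,U-sV\rangle_\bullet=(1+s^2)\langle V,U\rangle_\bullet-2s\langle V,V\rangle_\bullet. \qedhere
\]
\end{proof}

\subsection{Hyperbolicity and causality}

Since $|\kappa|<1$, there is a unique $s\in(-1,1)$ with $\kappa=2s/(1+s^2)$. Let $\rho$ be the corresponding weight \eqref{eq:rho}. We identify $\mathbf{p}=(p_0,\dots,p_N)\in\HH^{N+1}$ with the polynomial $p(X)=\sum p_kX^k$, and define two linear maps of $\HH^{N+1}$ by
\begin{equation}\label{eq:G}
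(\bG_m\mathbf{p})_k:=\int_{-\pi}^{\pi}\cos^{k+m}\theta\;\rho(\theta)\,p(\cos\theta)\,\rho(\theta)\dd\theta,\qquad m=0,1,\quad 0\le k\le N .
\end{equation}
They depend smoothly on $\bM\in\Omega_N$.

\begin{theorem}[Hyperbolicity of the Kershaw closure]\label{th:main}
Let $N\ge1$, $d\ge1$ and $0<\alpha<1$. At every $\bM\in\Omega_N$, the maps $\bG_0$ and $\bG_1$ are symmetric, $\bG_0\pm\bG_1>0$, and
\[
\bJ=\bG_1\bG_0^{-1}.
\]
The system \eqref{eq:sys}, \eqref{eq:closure} is therefore symmetrizable, with $\bA_0=\bG_0^{-1}$, and causal. For $d=1$, it is strictly hyperbolic.
\end{theorem}
\begin{proof}
We have
\[
\sum_k\tr\big(q_k(\bG_m\mathbf{p})_k\big)=\int_{-\pi}^{\pi}\cos^m\theta\,\tr(q\rho p\rho)\dd\theta ,
\]
which is symmetric in $p$ and $q$. Also, $\tr(p\rho p\rho)$ is the squared norm of $\rho^{1/2}p\rho^{1/2}$. Thus, $\bG_0\pm\bG_1>0$, and in particular $\bG_0>0$.

Given $\mathbf{p}$, let $\dot M_0,\dots,\dot M_{N+1}$ be the moments of the even Hermitian density $\varrho=\rho\,p(\cos\theta)\rho$. Then $\dot\bM=\bG_0\mathbf{p}$ and $(\dot M_1,\dots,\dot M_{N+1})=\bG_1\mathbf{p}$. We claim that this variation satisfies the linearized closure.

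On the circle, the two expressions in \eqref{eq:rho} give
\[
H^*\rho=R\,H(z)^{-1},\qquad \rho H^\#=(H^{\#*})^{-1}R=z^{N+1}\big(H(\bar z)^*\big)^{-1}R .
\]
By \eqref{eq:int}, it follows that
\[
\langle H,H^\#\rangle_\bullet=\int_{-\pi}^{\pi}R\,H(z)^{-1}\Big[z^{N+1}p\Big(\frac{z+z^{-1}}2\Big)\Big]\big(H(\bar z)^*\big)^{-1}R\dd\theta,\qquad z=e^{\ii\theta}.
\]
Both $H(z)$ and $H(\bar z)^*$ are polynomials in $z$, invertible in the closed unit disk by Lemma~\ref{le:H}. The bracket is a polynomial that vanishes at $z=0$, because $\deg p\le N$. The integrand is thus holomorphic in the disk and zero at its center, so the integral vanishes.

By Lemma~\ref{le:lin}, $\dot M_{N+1}=D\cC\,\dot\bM$, which means that $\bJ\bG_0=\bG_1$. Hence, $\bG_0^{-1}\bJ$ is symmetric. The eigenvalues of $\bJ$ are those of the pencil $\bG_1-\lambda\bG_0$, and lie in $(-1,1)$ because $\bG_0\pm\bG_1>0$. For $d=1$, the matrix $\bJ$ is a diagonalizable companion matrix, so its eigenvalues are simple.
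\end{proof}

For $d>1$, the multiplicities of the eigenvalues change with $\bM$ (see Section~\ref{s:ex}). The smooth symmetrizer is then what allows the local existence theory of \cite{kato} to be applied.

\subsection{Factorization and quadrature for $d=1$}

In this subsection, $d=1$, so $U$ and $V$ have real coefficients. Write $\kappa=\cos\beta$ with $0<\beta<\pi$, and set
\[
W:=U-e^{\ii\beta}V,\qquad \widetilde W:=U-e^{-\ii\beta}V .
\]
Let $\lambda_0>\dots>\lambda_N$ be the characteristic speeds. The following is the counterpart of the factorization in \cite{fox}.

\begin{theorem}\label{th:factor}
The characteristic polynomial satisfies
\begin{equation}\label{eq:factor}
P\Big(\frac{z+z^{-1}}2\Big)=(2z)^{-(N+1)}\,W(z)\widetilde W(z).
\end{equation}
The zeros of $W$ are $z_j=e^{\ii\theta_j}$, $0\le j\le N$, where $\cos\theta_j=\lambda_j$ and $0<(-1)^j\theta_j<\pi$. With the positive weights $\omega_j:=1/K(z_j,z_j)$,
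\begin{equation}\label{eq:quad}
M_k=\sum_{j=0}^N\omega_j\lambda_j^k,\qquad 0\le k\le N+1 .
\end{equation}
\end{theorem}
\begin{proof}
Take $\dot M_k=\cos^k\theta$ in \eqref{eq:lin}. With $z=e^{\ii\theta}$, this gives
\begin{equation}\label{eq:trig}
2^NP(\cos\theta)=\operatorname{Re}(\overline VU)-\kappa|V|^2 .
\end{equation}
On the circle, $\overline V=z^{-(N+1)}U$ and $\overline U=z^{-(N+1)}V$, and \eqref{eq:factor} follows. By Theorem~\ref{th:main}, $W\widetilde W$ has $2N+2$ simple, non-real zeros on the circle. The zeros of $\widetilde W$ are the conjugates of those of $W$. Hence, $W$ has exactly one zero $z_j$ with real part $\lambda_j$.

By Lemma~\ref{le:H} with $s=0$, $V$ does not vanish on the circle, and we can write $U/V=e^{\ii\Theta(\theta)}$ there. Formula \eqref{eq:cd} shows that the radial derivative of $\log|U/V|$ on the circle is $RK(z,z)/|V|^2>0$. By the Cauchy--Riemann equations, this derivative equals $\Theta'(\theta)$. Now \eqref{eq:trig} reads $2^NP(\cos\theta)=|V|^2(\cos\Theta-\cos\beta)$. Differentiating at $\theta_j$, where $\Theta\equiv\beta$ modulo $2\pi$, we obtain
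\[
2^NP'(\lambda_j)\sin\theta_j=R\,K(z_j,z_j)\sin\beta>0 .
\]
Since $P'(\lambda_j)$ has the sign $(-1)^j$, so does $\sin\theta_j$.

For $j\ne l$, \eqref{eq:cd} gives $K(z_j,z_l)=0$. With the Vandermonde matrix $Y=(z_j^k)_{j,k}$, this means that $Y\bT_N^{-1}Y^*=\operatorname{diag}(1/\omega_j)$, or $\bT_N=Y^*\operatorname{diag}(\omega_j)Y$. Taking real parts in the first row proves \eqref{eq:quad} for $k\le N$. Finally, $\cC$ is homogeneous of degree one, so that
\[
\cC(\bM)=D\cC\,\bM=\sum_j\omega_j\big(\lambda_j^{N+1}-P(\lambda_j)\big)=\sum_j\omega_j\lambda_j^{N+1}.\qedhere
\]
\end{proof}

\begin{remark}
The range of weights is sharp, as \eqref{eq:trig} holds for all real $\alpha$. For $\alpha\notin[0,1]$, no root of $P$ lies in $[-1,1]$. For $\alpha\in\{0,1\}$, we have $W=\widetilde W$, so that $P$ has a multiple root when $N\ge2$.
\end{remark}

The quadrature yields the structural stability condition of Yong \cite{yong}, in the following form.

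\begin{corollary}\label{co:diss}
For $d=1$, there is a smooth symmetrizer $\bA_0$ on $\Omega_N$ such that, at every isotropic state, $\bA_0D\bS$ is symmetric and negative semidefinite, with kernel $\mathbb{R}\mathbf{e}$.
\end{corollary}
\begin{proof}
For $\xi=\sum\gamma_j\br(\lambda_j)$, define $\xi\cdot\bA_0\xi:=\sum\gamma_j^2/\omega_j$. This form is smooth, positive, and diagonal in the eigenbasis of $\bJ$. By \eqref{eq:quad}, $\xi\cdot\bA_0\bM=\sum\gamma_j=\xi_0$. At $\bM=M_0\mathbf{e}$, the $\bA_0$-orthogonal projection onto $\mathbb{R}\mathbf{e}$ is therefore $\Pi\xi=\xi_0\mathbf{e}$. It remains to note that $D\bS=-\sigma(I-\Pi)$.
\end{proof}

\subsection{Entropy}

By a \emph{strictly convex entropy}, we mean a function $\eta\in C^3(\Omega_N)$ such that $D^2\eta$ is positive definite and $D^2\eta\,\bJ$ is symmetric. As $\Omega_N$ is convex, the last condition is equivalent to the existence of an entropy flux. No sign condition is imposed on the source term.

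\begin{theorem}\label{th:entropy}
\textup{(i)} If $\alpha=\frac12$, then $\eta=-\log\det R$ is a strictly convex entropy for all $N$ and $d$.

\textup{(ii)} If $d=1$, $N\ge3$ is odd, and $0<\alpha<\frac12$, then there is no strictly convex entropy on $\Omega_N$.

In particular, with the isotropic weights, the scalar system has a strictly convex entropy for every even $N$ and for no odd $N\ge3$.
\end{theorem}
\begin{proof}
In case (i), $s=0$ and $H=V$. The even trigonometric polynomial $\rho^{-1}=VR^{-1}V^*$ can be written as $q(\cos\theta)$, with $\mathbf{q}\in\HH^{N+1}$. By Lemma~\ref{le:lin} and \eqref{eq:int},
\[
\dot\eta=-\tr\big(R^{-1}\langle V,V\rangle_\bullet\big)=-\sum_k\tr(q_k\dot M_k),
\]
so that $\nabla\eta=-\mathbf{q}$.

On the circle, $\rho V=(V^*)^{-1}R$ has no positive Fourier modes, and its mean is $R$. For the form defined by the density $\rho/2\pi$, the polynomial $V$ is thus orthogonal to $\cZ$ and satisfies $\langle V,V\rangle=R$. This form has the same $U$, $V$ and $R$ as the original one, and by \eqref{eq:cd} it has the same $\bT_N$. Hence,
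\[
M_k=\frac1{2\pi}\int_{-\pi}^{\pi}\cos^k\theta\;q(\cos\theta)^{-1}\dd\theta,\qquad k\le N .
\]
Differentiation gives $2\pi\dot\bM=-\bG_0\dot{\mathbf{q}}$. Therefore, $D^2\eta=2\pi\bG_0^{-1}$, and Theorem~\ref{th:main} proves (i). Part (ii) is proved in Appendix~\ref{ap:entropy}.
\end{proof}

The choice $\Delta=0$ in part (i) is Burg's maximum-entropy extension \cite{burg}. The Kershaw closures of even order are thus entropy-based closures for a logarithmic entropy and the Chebyshev weight. Part (ii) shows that no argument based on a convex entropy can cover all orders.

\subsection{Computation of $M_{N+1}$}

The closure can be evaluated with the Levinson recursion in $O(N^2d^3)$ operations. Start from $\Phi_0=I$ and $R_0=c_0$. For $k=0,\dots,N-1$, writing $\Phi_k=\sum_j\Phi_{k,j}z^j$, compute
\[
\Delta_k=\sum_{j=0}^kc_{j+1}\Phi_{k,j},\qquad
\Phi_{k+1}=z\Phi_k-z^k\Phi_k(1/z)R_k^{-1}\Delta_k,\qquad
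R_{k+1}=R_k-\Delta_kR_k^{-1}\Delta_k .
\]
The closure is then $c_{N+1}=\kappa R_N-\sum_{j<N}c_{j+1}\Phi_{N,j}$.

\section{Kershaw closure for fermions}\label{s:fermi}

We now take $0\le f\le1$ and $\bM\in\Omega_N^F$. Since the isotropic weight depends on $M_0$, we allow $\alpha$ to be any smooth function from $\Omega_N^F$ to $(0,1)$. Define
\[
P^\pm(X):=X^{N+1}-\sum_{k=0}^N\frac{\partial M^\pm}{\partial M_k}X^k,\qquad
a(X):=\sum_{k=0}^N\frac{\partial\alpha}{\partial M_k}X^k,\qquad w:=M^+-M^- .
\]
The derivatives of $M^\pm$ exist by Lemma~\ref{le:markov} below, and \eqref{eq:P} becomes
\begin{equation}\label{eq:PF}
P=(1-\alpha)P^-+\alpha P^+-w\,a .
\end{equation}

\subsection{Preliminary results}

The first lemma is the classical description of the extremal distributions \cite{krein}.

\begin{lemma}\label{le:markov}
The bounds $M^\pm$ are smooth on $\Omega_N^F$, and each of $P^\pm$ has $N+1$ simple roots in $(-1,1)$. The bounds are attained by $f^\pm=\frac12(1\pm\sgn P^\pm)$.
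\end{lemma}
\begin{proof}
A minimizer $f^-$ exists by weak compactness. The function $M^-$ is convex, so it has a subgradient at $\bM$. Define $P^-$ with this subgradient in place of the gradient. Then $f^-$ minimizes $\int P^-f\dd\mu$ among all $0\le f\le1$, and is thus the indicator function of $\{P^-<0\}$.

If $P^-$ changed sign at most $N$ times in $(-1,1)$, a nonzero polynomial of degree at most $N$ would have the same sign almost everywhere. Then $\bM$ would minimize a nonzero linear function on moment space, which is impossible at an interior point. So $P^-$ has $N+1$ simple roots in $(-1,1)$.

Conversely, every indicator function of this form minimizes $M_{N+1}$ given its own moments. The map from the $N+1$ jump points to $\bM$ has a Vandermonde Jacobian, up to signs. The inverse function theorem shows that $M^-$ is smooth. The statements on $M^+$ follow by replacing $f$ with $1-f$.
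\end{proof}

To control the last term in \eqref{eq:PF}, we need to know how large $P^\pm$ become between their roots.

\begin{lemma}\label{le:quant}
We have $w>0$, and there are points $-1<\xi_0<\dots<\xi_{N+1}<1$ such that both $P^\pm(\xi_j)$ have the sign $\varepsilon_j:=(-1)^{N+1-j}$ and
\begin{equation}\label{eq:quant}
(1-\xi_j^2)\,P^-(\xi_j)\,P^+(\xi_j)=\frac{w^2}4 .
\end{equation}
\end{lemma}
\begin{proof}
The function $\chi:=f^+-f^-=\frac12(\sgn P^++\sgn P^-)$ equals one near $\mu=1$ and is orthogonal to the polynomials of degree at most $N$. Hence, $w=\int P^-\chi\dd\mu>0$, and $\chi$ changes sign at least $N+1$ times. Each change of sign requires a root of $P^+$ and a root of $P^-$.

Let $u_{j-1}\le l_j$ be the $j$th roots of $P^+$ and $P^-$, arranged in increasing order, for $1\le j\le N+1$. Set $l_0=-1$ and $u_{N+1}=1$. By the preceding count, the intervals $I_j=(l_j,u_j)$, $0\le j\le N+1$, are non-empty. Moreover, $\chi=\varepsilon_j$ on $I_j$, and $\chi=0$ almost everywhere else. For large $|z|$,
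\[
\exp\int_{-1}^1\frac{\chi(\mu)}{z-\mu}\dd\mu=\prod_{j=0}^{N+1}\Big(\frac{z-l_j}{z-u_j}\Big)^{\varepsilon_j}=\frac{A(z)}{B(z)} .
\]
Here, $A$ and $B$ are monic of degree $N+2$, one endpoint of each $I_j$ is a root of $A$, and the other is a root of $B$. In particular, $AB=(z^2-1)P^-P^+$.

The left-hand side is $1+wz^{-N-2}+O(z^{-N-3})$, so the polynomial $A-B$ is the constant $w$. Therefore, $A$ takes the values $0$ and $w$ at the endpoints of $I_j$. At some $\xi_j\in I_j$, we have $A=w/2$ and $B=-w/2$, which is \eqref{eq:quant}.
\end{proof}

\subsection{Hyperbolicity and causality}

\begin{theorem}[Hyperbolicity for fermions]\label{th:fermi}
Let $N\ge1$. The system \eqref{eq:sys}, \eqref{eq:closure} is strictly hyperbolic and causal at every $\bM\in\Omega_N^F$ where
\begin{equation}\label{eq:crit}
(1-\mu^2)\,a(\mu)^2<\alpha(1-\alpha)\qquad\text{for all }\mu\in[-1,1].
\end{equation}
This condition holds on all of $\Omega_N^F$ for every constant weight and for the isotropic weights.
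\end{theorem}
\begin{proof}
By \eqref{eq:PF}, \eqref{eq:quant} and the inequality between arithmetic and geometric means,
\[
\varepsilon_jP(\xi_j)\ge2\sqrt{\alpha(1-\alpha)P^-(\xi_j)P^+(\xi_j)}-w|a(\xi_j)|
=w\left[\sqrt{\frac{\alpha(1-\alpha)}{1-\xi_j^2}}-|a(\xi_j)|\right]>0 .
\]
Thus, $P$ has a root in each of the $N+1$ intervals $(\xi_j,\xi_{j+1})$.

For a constant weight, $a=0$. For the weight \eqref{eq:weights}, $a=1/(2N+4)\le\frac16$. Since $0<M_0<2$, we also have $\frac13<\alpha<\frac23$, and so $\alpha(1-\alpha)>\frac29>a^2$.
\end{proof}

\begin{remark}
In both scalar cases, the roots of $P$ lie in $[-1,1]$, so \eqref{eq:P} gives $\sum_k|\partial\cC/\partial M_k|\le2^{N+1}-1$. The closure is therefore uniformly Lipschitz, and extends to a realizable Lipschitz closure on the boundary of moment space.
\end{remark}

\section{Examples of the Kershaw closure for $N\le3$}\label{s:ex}

The isotropic weights are used throughout this section.

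\subsection{$N=1$}

For any $d$, the non-negative closure is $M_2=\frac13M_0+\frac23M_1M_0^{-1}M_1$. A change of basis makes $M_0=I$ and $M_1=\operatorname{diag}(v_1,\dots,v_d)$, with $|v_j|<1$. The $(j,l)$ entry of a perturbation then travels at the roots of
\[
\tfrac23(X-v_j)(X-v_l)+\tfrac13(X^2-1).
\]
This polynomial is positive at $\pm1$ and negative at $v_j$. The off-diagonal entries have their own speeds, which merge with the diagonal ones when $v_j=v_l$.

For fermions at the isotropic state $f=\frac12$, we find $P^\pm=X^2-\frac14$, $w=\frac12$ and $a=\frac16$. Hence, $P=X^2-\frac13$.

\subsection{$N=2$}

For $d=1$ and $M_0=1$, the non-negative closure is $M_3=M_1(2M_2-M_1^2-M_2^2)/(1-M_1^2)$, and
\[
P=\tfrac12(X+1)\Big(X-\frac{M_1+M_2}{1+M_1}\Big)^2+\tfrac12(X-1)\Big(X-\frac{M_1-M_2}{1-M_1}\Big)^2 .
\]
At the isotropic state, the speeds are $0$ and $\pm\sqrt5/3$.

\subsection{$N=3$}

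Here, $\alpha=\frac25$ in the non-negative case. For $d=1$, the isotropic state gives
\[
P=\tfrac35\big(X^2-\tfrac13\big)^2+\tfrac25(X^2-1)X^2=X^4-\tfrac45X^2+\tfrac1{15}.
\]
The speeds are approximately $\pm0.307$ and $\pm0.840$. They differ from the Gauss--Legendre nodes $\pm0.340$ and $\pm0.861$ of the spherical-harmonics closure.

\section{Discussion and conclusions}\label{s:con}

The Kershaw closures in slab geometry are hyperbolic and causal at every order, for scalar, fermionic and matrix-valued distributions. As for HyQMOM, the proof rests on the polynomials defined by the moments and needs no reconstructed distribution. In the non-negative case, the weight $\rho$ plays the role that an entropy Hessian plays for entropy-based closures. It remains available at odd orders, where no strictly convex entropy exists for $N\ge3$.

From a computational standpoint, the speed of light is now a proven bound for the wave speeds used in numerical fluxes. In the scalar non-negative case, \eqref{eq:quad} also gives a splitting of the flux into left- and right-moving parts with positive weights. For fermions, \eqref{eq:crit} leaves room to adjust the weight, for example by fitting data, without losing hyperbolicity or realizability.

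Three questions are not answered here. Our arguments use a single angular variable, and do not give closures on the sphere. We have not treated distributions that are both matrix valued and bounded above. Finally, hyperbolicity gives local well-posedness, and the global existence of solutions for large data remains open.

\appendix

\section{Isotropic weights for fermions}\label{ap:weights}

Let $f\equiv\nu\in(0,1)$, so that $M_0=2\nu$. For even $N$, the reflection $\mu\mapsto-\mu$ gives $M^+=-M^-$. Since $M_{N+1}=0$, the weight is $\alpha=\frac12$.

Now let $N+1=2n$. The exponential transform of $f$ is
\[
E(z):=\exp\int_{-1}^1\frac{f\dd\mu}{z-\mu}=\Big(\frac{z+1}{z-1}\Big)^\nu=1+\int_{-1}^1\frac{\dd m(\mu)}{z-\mu},\qquad
\dd m=\frac{\sin\pi\nu}{\pi}\Big(\frac{1+\mu}{1-\mu}\Big)^\nu\dd\mu .
\]
By Lemma~\ref{le:markov}, $f^-$ is the indicator function of $n$ intervals. Its transform $E^-$ is thus rational, with a monic denominator $Q$ of degree $n$. Because $f$ and $f^-$ have the same moments up to order $2n-1$,
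\[
QE-QE^-=(M_{2n}-M^-)\,z^{-n-1}+O(z^{-n-2}).
\]
For $k\ge0$, the coefficient of $z^{-k-1}$ on the left is $\int\mu^kQ\dd m$. Hence, $Q$ is the monic Jacobi polynomial for $m$, and $M_{2n}-M^-=\int Q^2\dd m=:h(\nu)$. The norm of Jacobi polynomials \cite{szego} gives
\[
h(\nu)=C_n\sin(\pi\nu)\,\Gamma(n+1-\nu)\,\Gamma(n+1+\nu),
\]
with $C_n$ independent of $\nu$. Replacing $f$ with $1-f$ yields $M^+-M_{2n}=h(1-\nu)$. Therefore,
\[
\frac{\alpha}{1-\alpha}=\frac{h(\nu)}{h(1-\nu)}=\frac{n+\nu}{n+1-\nu},
\]
so $\alpha=(n+\nu)/(2n+1)$, which is \eqref{eq:weights}.

\section{Proof of Theorem~\ref{th:entropy}(ii)}\label{ap:entropy}

We use the notation of Theorem~\ref{th:factor}. Let $\br_j:=\br(\lambda_j)$, and let $\partial_k$ be the derivative in the direction $\br_k$. Set
\[
g_j:=|V(z_j)|^2>0,\qquad y_j:=\cos(\theta_j-\beta),\qquad S_{jk}:=D^2\cC(\br_j,\br_k).
\]
By \eqref{eq:P}, $S_{jk}=-(\partial_kP)(\lambda_j)=P'(\lambda_j)\,\partial_k\lambda_j$.

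\begin{lemma}\label{le:S}
We have $(\lambda_j-\lambda_k)S_{jk}=-2^{-N}R^{-1}\sin^2\!\beta\;g_jg_k(y_j-y_k)$.
\end{lemma}
\begin{proof}
Let $K_\cZ$ be the reproducing kernel of $\cZ$. Differentiating the orthogonality of $W$ to $\cZ$ in the direction $\br_k$ gives
\[
\partial_kW(z)=-\tfrac12\big[K_\cZ(z,z_k)W(z_k)+K_\cZ(z,\bar z_k)W(\bar z_k)\big].
\]
Here, $W(z_k)=0$ and $W(\bar z_k)=-2\ii\sin\beta\,\overline{V(z_k)}$. Let $\phi:=(\theta_j+\theta_k)/2$, and note that $z_jz_k\ne1$. From \eqref{eq:cd} and \eqref{eq:split},
\[
K_\cZ(z_j,\bar z_k)=\frac{V(z_j)V(z_k)}{R}\,\frac{z_jz_k-e^{2\ii\beta}}{1-z_jz_k}
=-e^{\ii\beta}\,\frac{V(z_j)V(z_k)}{R}\,\frac{\sin(\phi-\beta)}{\sin\phi}.
\]
Moreover, $\widetilde W(z_j)=2\ii\sin\beta\,V(z_j)$ and $z_j^{-(N+1)}V(z_j)^2=e^{-\ii\beta}g_j$. Differentiating \eqref{eq:factor} and evaluating at $z_j$, we obtain
\[
S_{jk}=-\frac{\sin^2\!\beta}{2^NR}\,g_jg_k\,\frac{\sin(\phi-\beta)}{\sin\phi}.
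\]
To conclude, use $\lambda_j-\lambda_k=-2\sin\phi\,\sin\frac{\theta_j-\theta_k}2$ and $y_j-y_k=-2\sin(\phi-\beta)\sin\frac{\theta_j-\theta_k}2$.
\end{proof}

Suppose that $\eta$ is a strictly convex entropy. Since the speeds are distinct, $D^2\eta(\br_j,\br_k)=0$ for $j\ne k$. The polynomial $D^2\eta(\br(X),\br_j)$ has degree at most $N$, and therefore
\[
D^2\eta\big(\br(X),\br_j\big)=h_j\,\frac{P(X)}{X-\lambda_j},\qquad h_j:=\frac{D^2\eta(\br_j,\br_j)}{P'(\lambda_j)} .
\]
By convexity, $h_j$ has the sign $(-1)^j$. For distinct $j,k,l$, applying $\partial_l$ to $D^2\eta(\br_j,\br_k)=0$ gives
\[
(\lambda_j-\lambda_k)\,D^3\eta(\br_j,\br_k,\br_l)=h_jS_{kl}-h_kS_{jl}.
\]
Multiply by $\lambda_l$ and sum over the cyclic permutations of $(j,k,l)$. The left-hand sides cancel, and Lemma~\ref{le:S} leads to
\[
\frac{h_j}{g_j}(y_k-y_l)+\frac{h_k}{g_k}(y_l-y_j)+\frac{h_l}{g_l}(y_j-y_k)=0 .
\]
Unless all the $y_j$ coincide, there is thus an affine function $L$ with $h_j/g_j=L(y_j)$ for every $j$. In particular, $L(y_j)$ has the sign $(-1)^j$.

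We now exhibit a state where this is impossible. Since $\alpha<\frac12$, we have $\beta>\pi/2$. For $j$ even and $k$ odd,
\[
y_j-y_k=2\sin\frac{|\theta_j|+|\theta_k|}2\,\sin\Big(\beta+\frac{|\theta_k|-|\theta_j|}2\Big).
\]
As $0<|\theta_1|<|\theta_2|<\pi$, it follows that $y_2>y_1$. Hence, $L$ exists, and it is increasing.

Take the moments of an even positive density with $M_0=1$ and $M_2$ close to one. By \eqref{eq:quad},
\[
0\le\sum_j\omega_j(\lambda_0-\lambda_j)(\lambda_j-\lambda_N)=-\lambda_0\lambda_N-M_2 .
\]
Thus, $\lambda_0\ge M_2$ and $\lambda_N\le-M_2$. For $M_2$ close enough to one, $|\theta_N|-|\theta_0|>2(\pi-\beta)$. Since $N$ is odd, the formula above gives $y_0<y_N$. But $L(y_0)>0>L(y_N)$, so $L$ is decreasing. This contradiction completes the proof. \qed

\end{document}
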